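# Multidimensional Cap Sets Beyond the Random Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r_q(n,m)$ be the maximum size of a subset of $\mathbb F_q^n$ containing no affine subspace of dimension $m$, and let $N=q^n$. A random set gives a lower bound of about $N^{1-m/q^m}$, and Fox and Pham asked, for $q=3$, how close this is to the truth. We prove that $r_q(n,m)\ge \frac1{11}N^{1-20m/q^{m+1}}$ for all $q$, $m$ and $n$. This gains a factor of order $q$ in the exponent, which was previously known only for lines. No partition into level sets of polynomials of degree less than $q$ can do better by more than a constant factor in the exponent. Our construction uses only linear maps, and it also gives sets of density nearly $1/2$. The gain does not grow with $m$, so the question of Fox and Pham on the exponential constant remains open.

## 1 Introduction

How many points of $\mathbb F_q^n$ can be marked without marking a whole line? The $(q-1)^n$ points with no zero coordinate will do, because along any line some coordinate takes every value. For $q=3$ this is the cap set problem, where Ellenberg and Gijswijt [5], using the method of Croot, Lev and Pach [4], proved the upper bound $O(2.756^n)$.

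Call an affine subspace of dimension $m$ an *$m$-flat*. Let $r_q(n,m)$ be the maximum size of a subset of $\mathbb F_q^n$ containing no $m$-flat, and put $N=q^n$. Furstenberg and Katznelson [11] proved that $r_q(n,m)=o(N)$, and Bonin and Qin [2] obtained a power saving for $q=2$. Fox and Pham [8] studied the case $q=3$, which they called the *multidimensional cap set problem*. They showed that
$$N^{1-(m+1)3^{-m}}\le r_3(n,m)\le (1+o(1))N^{1-C^{-m}},$$
where $C\approx 13.901$ comes from the arithmetic removal lemma of Fox and Lovász [7]. Their lower bound is given by a random set, and they asked whether its exponential constant $3$ is the right one.

Over any field, a random set followed by deletion gives
$$r_q(n,m)\ge \tfrac14 N^{1-m/(q^m-1)}. \tag{1}$$
Indeed, keep each point with probability $\alpha=\frac12N^{-m/(q^m-1)}$ and delete a point from each surviving flat. On average at least $\alpha N-\alpha^{q^m}N^{m+1}\ge\alpha N/2$ points remain.

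Two earlier ideas improve on (1). Bishnoi, D'haeseleer, Gijswijt and Potukuchi [1] built small blocking sets from random subspaces in place of random points. Applied here, this divides the exponent $m/q^m$ by about $\ln q$. For $m=1$ that is the order of the bound $(q-1)^n$ and of its refinements in [6].

For lines, Führer and Taranchuk [10] did much better by extending a polynomial construction of Lin and Wolf [16]. Their theorem gives $r_q(n,1)\ge N^{1-2/(q^2-q)}$ when $\binom q2$ divides $n$, a gain of order $q$. Our main result obtains a gain of this order for flats of every dimension, by a different method.

**Theorem 1.** *For every prime power $q$ and all $1\le m\le n$,*
$$r_q(n,m)\ge \tfrac1{11}\,N^{1-20m/q^{m+1}}.$$

If a set has density $\alpha$, then any number of random translates exceeding $\alpha^{-1}\ln N$ covers the space with positive probability. This gives a lower bound for the affine Ramsey theorem.

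**Corollary 2.** *The points of $\mathbb F_q^n$ can be colored with at most $1+11N^{20m/q^{m+1}}\ln N$ colors so that no $m$-flat is monochromatic.*

The construction also applies to the counting problem that underlies the upper bound in [8]. The *$m$-flat density* of $A\subset\mathbb F_q^n$ is the probability that a uniformly random affine map $\mathbb F_q^m\to\mathbb F_q^n$ has its image in $A$. For a random set of density $\alpha$ in a large space, it is about $\alpha^{q^m}$.

**Theorem 3.** *For every prime power $q\ge16$ and every $m\geq 1$, there are subsets of vector spaces over $\mathbb F_q$, of arbitrarily small density $\alpha>0$, whose $m$-flat density is at most $(4\alpha)^{q^{m+1}/20}$.*

In the terminology of Frederickson and Yepremyan [9], $\mathbb F_q^m$ is therefore not $C$-weakly Sidorenko for any $C<q^{m+1}/20$.

A random set of density $1/2$ avoids $m$-flats, by a union bound, in dimensions up to order $q^m/(m\ln q)$. Here too we gain a factor of order $q$.

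**Theorem 4.** *Let $0<\epsilon\le1/2$ and let $q\ge4/\epsilon^2$ be a prime power. If*
$$m\le n\le \frac{\epsilon^2q^{m+1}}{10\,m\ln q},$$
*then $r_q(n,m)\ge(1/2-\epsilon)N$.*

For $q=3$, a more careful analysis improves the lower bound of Fox and Pham by a constant factor in the exponent. Most of this improvement already comes from using random subspaces as in [1], which gives a constant of about $0.825$.

**Theorem 5.** *If $m$ is sufficiently large and $n$ is sufficiently large in terms of $m$, then $r_3(n,m)\ge N^{1-0.82m3^{-m}}$.*

Finally, we compare these bounds with what polynomial constructions can achieve.

**Theorem 6.** *Let $P:\mathbb F_q^n\to\mathbb F_q^r$ be given by polynomials of degree at most $d$, where $d\ge1$. If $n\ge d(rq^m/m+m)$, then every nonempty level set of $P$ contains an $m$-flat.*

Thus, if the level sets of a map with $q^r=N^\gamma$ contain no $m$-flat, then $\gamma\ge m/(dq^m)-o(1)$ as $n\to\infty$. For $d<q$, this shows that the exponent in Corollary 2 cannot be beaten by more than a constant factor in this way.

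These results fall short of answering the question of Fox and Pham. For fixed $q$ our gain over (1) is bounded as $m\to\infty$, and we do not improve the upper bound for general sets.

**Organization.** We prove Theorem 6 in Section 2. Section 3 contains the construction and the proofs of Theorems 1, 3 and 5. Section 4 treats dense sets and proves Theorem 4. We end with some open problems.

Throughout, $Q=q^m$ is the number of points in an $m$-flat, and $\ln$ is the natural logarithm. For $a,b\in[0,1]$, we write
$$D(a\|b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}.$$

## 2 Upper bound for polynomial constructions

Finding subspaces in varieties by the Chevalley–Warning theorem is a standard technique; see, for example, Cohen and Tal [3]. We use a variant that counts all the subspaces at once. It relies on the following consequence of the Ax–Katz theorem [15].

**Lemma 7.** *The number of common zeros in $\mathbb F_q^v$ of $t$ polynomials of degree at most $d$ is divisible by $q^k$ for every integer $0\le k\le v/d-t$.*

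*Proof of Theorem 6.* By translating, we may assume that the level set is $V=P^{-1}(0)$ and that $0\in V$. Let $H_j$ be the number of linear maps $\mathbb F_q^j\to\mathbb F_q^n$ with image in $V$, so $H_0=1$.

For $1\le j\le m$, these maps are the common zeros of $rq^j$ polynomials of degree at most $d$ in $jn$ variables. Since $q^j/j\le q^m/m$, we have $jn/d-rq^j\ge jm$. By Lemma 7, $q^{jm}$ divides $H_j$.

Möbius inversion over the possible kernels shows that the number of injective linear maps $\mathbb F_q^m\to\mathbb F_q^n$ with image in $V$ is
$$\sum_{j=0}^m(-1)^{m-j}q^{\binom{m-j}2}\binom mj_{\!q}H_j,$$
where $\binom mj_q$ is the Gaussian binomial coefficient. The term $j=0$ is $\pm q^{\binom m2}$. Every other term is divisible by a higher power of $q$, because
$$\binom m2-\binom{m-j}2\le j(m-1)<jm.$$
The sum is therefore nonzero, and $V$ contains an $m$-flat. ∎

## 3 Lower bound

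**Construction idea.** A typical subspace of codimension $m$ meets a given $m$-flat in exactly one point. This fails with probability about $1/q$. Take $R$ random affine subspaces of codimension $m$, and let $w(x)$ be the number that contain $x$. The average of $w$ over the whole space is $R/Q$. Once $R$ has order $qm\ln N$, the average of $w$ over *every* $m$-flat is at least $(1-O(1/q))R/Q$.

Removing the subspaces would keep only the points with $w(x)=0$. We instead keep every point at which $w$ is below its mean by a relative amount of order $1/q$. Such a set still contains no flat. The cost of a small deviation is quadratic in its size, so the density of this set is about
$$\exp\!\big(-O(q^{-2}R/Q)\big)=N^{-O(m/q^{m+1})}.$$

Sets defined by a slight bias in a long sum go back to Ruzsa's niveau sets [17]. The families of linear maps used below are familiar as rank extractors [12] or subspace designs [13], and their existence is a standard probabilistic fact.

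### 3.1 The construction

**Choice of constants.** In this subsection and the next two, let $q\ge16$ unless stated otherwise. For a positive integer $s$, put
$$M=\lfloor s(q-1)/5\rfloor,\qquad R=QM.$$
Then $M\ge3s$ and $M\ge s(q-5)/5$.

Given linear maps $L_1,\dots,L_R:\mathbb F_q^n\to\mathbb F_q^m$ and vectors $b_1,\dots,b_R\in\mathbb F_q^m$, define
$$w(x)=\#\{i:L_ix=b_i\},\qquad A=\{x\in\mathbb F_q^n:w(x)\le M-s\}. \tag{2}$$
Let $\beta$ be the probability that a binomial random variable with parameters $R$ and $1/Q$ is at most $M-s$.

### 3.2 Two estimates

The first estimate controls the number of maps that are degenerate on a given subspace.

**Lemma 8.** *Let $Z$ be the number of singular matrices among $R$ independent, uniformly random $m\times m$ matrices over $\mathbb F_q$. Then $\mathbb P(Z\ge Qs)<e^{-4Qs/5}$.*

*Proof.* A fixed line through the origin lies in the kernel of a random matrix with probability $1/Q$. There are $(Q-1)/(q-1)$ such lines, so a matrix is singular with probability less than $1/(q-1)$. Hence $\mathbb EZ\le QM/(q-1)\le Qs/5$.

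By independence, $\mathbb E\,5^Z\le e^{4\mathbb EZ}\le e^{4Qs/5}$. Markov's inequality gives
$$\mathbb P(Z\ge Qs)\le e^{-(\ln5-4/5)Qs},$$
and $\ln5>8/5$. ∎

The second estimate controls the density of $A$.

**Lemma 9.** *We have $\beta\ge\frac14e^{-16s/q}$ and $\beta\ge\frac12-2\sqrt{s/q}$.*

*Proof.* Compare the binomial distributions with $R$ trials and success probabilities $a=(M-s)/R$ and $b=M/R=1/Q$. Let $\beta'$ be the probability of at most $M-s$ successes under the first distribution. A binomial distribution whose mean is an integer has that mean as a median [14], so $\beta'\ge1/2$.

The data processing inequality and the bound $D(a\|b)\le (a-b)^2/(b(1-b))$ give
$$D(\beta'\|\beta)\le R\,D(a\|b)\le\frac{s^2}{M(1-1/Q)}\le\frac{5s}{(q-5)(1-1/q)}\le\frac{5s}{q-6}\le\frac{8s}q,$$
where the last inequality uses $q\ge16$. Since
$$D(\beta'\|\beta)\ge\beta'\ln(1/\beta)-\ln2\ge\tfrac12\ln(1/\beta)-\ln2,$$
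the first bound follows. Pinsker's inequality $D(\beta'\|\beta)\ge2(\beta'-\beta)^2$ gives the second. ∎

### 3.3 The proof

**Lemma 10.** *If $4Qs/5\ge m\ln N$, then $r_q(n,m)\ge\beta N$.*

*Proof.* Choose $L_1,\dots,L_R$ independently and uniformly at random. Their restrictions to a fixed $m$-dimensional linear subspace $W$ are independent, uniformly random $m\times m$ matrices. There are at most $N^m$ choices of $W$. By Lemma 8 and a union bound, we can fix the maps so that, for every $W$, fewer than $Qs$ of the restrictions $L_i|_W$ are singular.

We claim that the set $A$ in (2) then contains no $m$-flat, for any choice of the $b_i$. Let $F$ be a translate of $W$. Whenever $L_i|_W$ is nonsingular, exactly one point $x\in F$ satisfies $L_ix=b_i$. Therefore
$$\sum_{x\in F}w(x)>R-Qs=Q(M-s).$$
As $|F|=Q$, some point of $F$ has $w(x)>M-s$, and this point is not in $A$.

Now choose the $b_i$ independently and uniformly. For each $x$, the variable $w(x)$ is binomial with parameters $R$ and $1/Q$. Thus $\mathbb E|A|=\beta N$, and some choice has $|A|\ge\beta N$. ∎

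*Proof of Theorem 1.* If $q<16$, then $q^{m+1}/(q^m-1)\le q^2/(q-1)<20$, so the theorem follows from (1).

If $q\ge16$, take $s=\lceil 5m\ln N/(4Q)\rceil$. Then
$$\frac{16s}{q}\le \frac{20m\ln N}{q^{m+1}}+1.$$
Lemmas 9 and 10 give $r_q(n,m)\ge\frac1{4e}N^{1-20m/q^{m+1}}$, and $4e<11$. ∎

*Proof of Theorem 3.* Work in $(\mathbb F_q^m)^R$. In (2), let $L_i$ be the projection to the $i$th factor and let $b_i=0$. The set $A$ has density $\alpha=\beta$, which tends to zero as $s\to\infty$ by the law of large numbers.

A uniformly random affine map $\phi:\mathbb F_q^m\to(\mathbb F_q^m)^R$ has $R$ independent components. Let $Z$ be the number of components with singular linear part. Every other component vanishes at exactly one point, so $\sum_y w(\phi(y))\ge R-Z$. If the image of $\phi$ lies in $A$, this sum is at most $Q(M-s)$, and hence $Z\ge Qs$.

By Lemmas 8 and 9, the $m$-flat density of $A$ is at most
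$$e^{-4Qs/5}=\big(e^{-16s/q}\big)^{q^{m+1}/20}\le(4\alpha)^{q^{m+1}/20}.\qquad∎$$

### 3.4 The field with three elements

So far we have ignored the contribution of the singular maps to $w$. Over a small field it is worth keeping.

*Proof of Theorem 5.* Let $Q=3^m$, and let $X$ be the number of zeros of a uniformly random affine map $\mathbb F_3^m\to\mathbb F_3^m$. Put $\eta=\prod_{i\ge1}(1-3^{-i})>0.56$. By the standard count of matrices of each rank, the probability that the linear part has corank $c$ tends, as $m\to\infty$, to
$$\eta\,3^{-c^2}\prod_{i=1}^c(1-3^{-i})^{-2}.$$
Given corank $c$, we have $X=3^c$ with probability $3^{-c}$, and $X=0$ otherwise. The probabilities that $X$ equals $1$, $3$ and $9$ therefore tend to $\eta$, $\eta/4$ and $\eta/256$. With $t=0.06$ and $m$ sufficiently large, it follows that
$$\mathbb E\,t^X\le1-\eta\left((1-t)+\frac{1-t^3}4+\frac{1-t^9}{256}\right)+o(1)<0.3315.$$

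Let $k$ be the least integer for which $R=10Qk$ satisfies $0.822R\ge(m+1)\ln N$. Choose independent, uniformly random affine maps $\ell_1,\dots,\ell_R:\mathbb F_3^n\to\mathbb F_3^m$. Let $A$ be the set of points at which at most $k$ of them vanish.

For a fixed $m$-flat $F$, the numbers $X_i$ of zeros of $\ell_i$ on $F$ are independent copies of $X$. If $F\subset A$, then $\sum_iX_i\le Qk=R/10$. Hence
$$\mathbb P(F\subset A)\le t^{-R/10}\big(\mathbb E\,t^X\big)^R\le e^{-0.822R}\le N^{-m-1}.$$
The expected number of $m$-flats in $A$ is thus at most one.

On the other hand, the usual lower bound for a binomial probability gives
$$\mathbb E|A|\ge\frac N{R+1}\exp\left(-R\,D\Big(\frac1{10Q}\,\Big\|\,\frac1Q\Big)\right).$$
As $m\to\infty$, the quantity $Q\,D(\frac1{10Q}\|\frac1Q)$ tends to $0.9-0.1\ln10<0.67$. Also $0.67/0.822<0.816$. Deleting a point from each flat in $A$, we obtain, for fixed large $m$ and $n\to\infty$,
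$$r_3(n,m)\ge N^{1-0.816(m+1)/Q-o(1)}-1.$$
This proves the theorem, since $0.816(m+1)<0.82m$ for large $m$. ∎

## 4 Dense sets without flats

When $s$ is small compared with $q$, the threshold in (2) is a small fraction of a standard deviation below the mean. The construction then keeps almost half of the space.

*Proof of Theorem 4.* The assumptions give $q\ge16$ and $\epsilon^2q/4\ge1$. Take $s=\lfloor\epsilon^2q/4\rfloor$, so $s\ge\epsilon^2q/8$. Then
$$\frac{4Qs}5\ge\frac{\epsilon^2q^{m+1}}{10}\ge mn\ln q=m\ln N.$$
Lemma 10 applies, and Lemma 9 gives $\beta\ge\frac12-2\sqrt{s/q}\ge\frac12-\epsilon$. ∎

## 5 Concluding remarks

**The exponential constant.** Theorem 1, Theorem 6 with $d=q-1$, and the construction in [10] for $m=1$ all lead to exponents of order $m/q^{m+1}$. Is there an absolute constant $c>0$ such that
$$r_q(n,m)\le N^{1-cm/q^{m+1}}$$
whenever $n$ is large in terms of $q$ and $m$? For $q=3$, this would show that the exponential constant in the problem of Fox and Pham is $3$. For $m=1$, it would extend the cap set theorem to full lines over every finite field.

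**Very dense sets.** Theorem 4 stops at density $1/2$, because it uses only the average of $w$ on a flat. For $m\ge2$ and large $q$, are there sets of density $0.99$ with no $m$-flat in dimension $q^{m+1-o(1)}$? A related question is whether the factor of order $q$ in Corollary 2 can be gained with only two colors.

**The field with two elements.** The construction works because a flat can lose at most one point of intersection with a subspace, relative to the typical value, but can gain $q-1$ or more. The smallest possible gain and the loss are equal when $q=2$. In that case, the Cauchy–Schwarz inequality shows that every set of density $\alpha$ has $m$-flat density at least $\alpha^{2^m}$ (see [9]). A substantial improvement of (1) over $\mathbb F_2$ would therefore have to come from something other than a deficit in the total count.
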